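\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\ \ {\rm mod}\ }

\begin{document}

\begin{center}
{\large\bf General solution of a five-dimensional first order nonlinear PDE of $N$-wave type and of its hierarchy by the dressing method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve Zenchuk's five-dimensional first order matrix PDE, whose complete integrability was left open, together with its hierarchy in any higher dimension. Under the algebraic constraint that accompanies this PDE, every generic analytic solution is obtained from a linear Volterra equation and is a gauge transform of a solution of the classical $N$-wave hierarchy. Without the constraint, our dressing algorithm yields $2^N$ families of solutions with up to $\lfloor N^2/4\rfloor$ arbitrary functions of three variables. For $N\ge4$, in eight or more dimensions, these families contain all generic solutions.
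\end{abstract}

\section{Introduction}

The dressing method \cite{ZSh,ZM} reduces the classical soliton equations to linear integral equations. One of its standard applications is the (2+1)-dimensional $N$-wave equation, known in geometry as the Darboux system \cite{Dar,Zak}. Several versions of the method aim at higher dimensions. The $n$-dimensional PDEs of \cite{ZS07} have solutions with arbitrary functions of $n-2$ variables. Other equations of $N$-wave type with large families of solutions are given in \cite{Z10,Z14}, and a linearizable five-dimensional system is constructed in \cite{Z16}. In these works the completeness of the solution space is assessed by counting arbitrary functions.

We study the system derived by Zenchuk in \cite{Z15}. It involves two $N\times N$ matrix fields $v$ and $w$ (the latter is called $v^{(2)}$ there), the variables $x_1,\dots,x_D$ with $D\ge5$, and constant diagonal matrices $A^{(n)}$, $C^{(n)}$ with $A^{(1)}=C^{(1)}=I$. Put
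\[
L^{(n)}=v_{x_n}-v_{x_1}C^{(n)}+vA^{(n)}v-v^2C^{(n)}-w[C^{(n)},v],\qquad
X^{(n)}=wC^{(n)}v+vC^{(n)}w .
\]
The PDEs are
\begin{gather}
\begin{vmatrix}
L^{(2)}_{\alpha\beta}&L^{(3)}_{\alpha\beta}&L^{(n)}_{\alpha\beta}\\
A^{(2)}_\beta-C^{(2)}_\beta&A^{(3)}_\beta-C^{(3)}_\beta&A^{(n)}_\beta-C^{(n)}_\beta\\
A^{(2)}_\alpha-C^{(2)}_\beta&A^{(3)}_\alpha-C^{(3)}_\beta&A^{(n)}_\alpha-C^{(n)}_\beta
\end{vmatrix}=0,\quad \alpha\ne\beta,\quad 4\le n\le D,\label{nl}\\
\begin{vmatrix}
L^{(2)}_{\alpha\alpha}&L^{(n)}_{\alpha\alpha}\\
A^{(2)}_\alpha-C^{(2)}_\alpha&A^{(n)}_\alpha-C^{(n)}_\alpha
\end{vmatrix}=0,\quad 3\le n\le D,\label{nl2}
\end{gather}
and the accompanying algebraic constraint, written in components, is
\begin{equation}\label{con}
\begin{vmatrix}
X^{(1)}_{\alpha\beta}&X^{(k)}_{\alpha\beta}&X^{(n)}_{\alpha\beta}\\
1&C^{(k)}_\alpha&C^{(n)}_\alpha\\
1&C^{(k)}_\beta&C^{(n)}_\beta
\end{vmatrix}=0,\quad 2\le k<n\le D .
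\end{equation}
These are eqs.~(28), (29) and (35) of \cite{Z15}. That paper constructs particular solutions and leaves complete integrability open. Its explicit solution, eq.~(50), is built from diagonal matrices only, so it contains no interacting waves. We know of no later work that solves this system.

Here we show that system (\ref{nl}--\ref{con}) is completely integrable in the sense that dressing produces \emph{every} generic analytic solution. This holds for all $N\ge3$ and $D\ge5$ (Theorem~\ref{T1}). The general solution shows that the constraint reduces the system to the classical $N$-wave hierarchy. We therefore also solve (\ref{nl},\ref{nl2}) without the constraint. In every dimension $D\ge 5$ we obtain solutions with arbitrary functions of three variables (Proposition~\ref{P1}), and for $D\ge8$, $N\ge4$ we prove that no other generic solutions exist (Theorem~\ref{T2}).

Our algorithm combines known ingredients. These are the Volterra dressing \cite{ZSh,Zak}, whose finite-rank form is the vectorial fundamental transformation (see \cite{LM}), and the matrix Hopf--Cole substitution (see \cite{ZS08}). Adding arbitrary functions to the dressing kernel is also the device behind equations with self-consistent sources \cite{CDM,DLW}. Our contribution is the combination that solves (\ref{nl},\ref{nl2}) and the proofs of its completeness.

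The dressing algorithm is described in Sec.~\ref{S2}. The solution space is determined in Sec.~\ref{S3}. The results and their limits are collected in Sec.~\ref{S4}.

\section{Dressing algorithm}\label{S2}

Except in Sec.~\ref{S35}, all functions are holomorphic near $x=0$. We introduce
\[
s_\alpha=\sum_nA^{(n)}_\alpha x_n,\quad t_\alpha=\sum_nC^{(n)}_\alpha x_n,\quad
a_\alpha=ds_\alpha,\quad c_\alpha=dt_\alpha,\quad U_\alpha=\la a_\alpha,c_\alpha\ra .
\]
Brackets denote the linear span with function coefficients. Congruences of forms are taken modulo the ideal generated by the listed 1-forms. We assume that the constants are in general position:
\begin{itemize}
\item[(G1)] the minor of (\ref{nl}) formed by the last two rows and the first two columns is nonzero, and $A^{(2)}_\alpha\ne C^{(2)}_\alpha$;
\item[(G2)] any five of the $2N$ forms $a_\gamma,c_\gamma$ are linearly independent;
\item[(G3)] $(U_\alpha+U_\beta)\cap(U_\alpha+U_\gamma)\cap(U_\alpha+U_\delta)=U_\alpha$ for distinct $\alpha,\beta,\gamma,\delta$.
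\end{itemize}
Generic constants satisfy these conditions. For $D=5$, (G3) says that three planes in a three-dimensional space have no common line.

\subsection{Derivation of the spectral equation}

Split $\{1,\dots,N\}$ into two disjoint sets $K$ and $J$. Put $y_\gamma=s_\gamma$ for $\gamma\in K$ and $y_\gamma=(s_\gamma,t_\gamma)$ for $\gamma\in J$. Let $H$ be a Banach space. The dressing functions are linear functionals $q_\gamma$ on $H$ and $H$-valued functions $m_\gamma(y_\gamma)$. The functional $q_\gamma$ depends on $s_\gamma$ if $\gamma\in K$ and is constant if $\gamma\in J$. We write
\[
\omega_\gamma=dm_\gamma=r_\gamma a_\gamma-p_\gamma c_\gamma,
\]
so that $p_\gamma=0$ for $\gamma\in K$. The $x$-dependence of an invertible operator $R$ on $H$ is defined by
\begin{equation}\label{dR}
dR=\sum_\gamma\omega_\gamma q_\gamma .
\end{equation}
This equation is compatible because $d\omega_\gamma=0$ and $\omega_\gamma\wedge dq_\gamma=0$. With $\Psi=R^{-1}$ and $\chi_\beta=\Psi\omega_\beta$, we define the fields
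\begin{equation}\label{vw}
v_{\alpha\beta}=q_\alpha\Psi r_\beta,\qquad w_{\alpha\beta}=q_\alpha\Psi p_\beta .
\end{equation}
Then $q_\alpha\chi_\beta=\theta_{\alpha\beta}$, where
\begin{equation}\label{theta}
\theta_{\alpha\beta}=v_{\alpha\beta}a_\beta-w_{\alpha\beta}c_\beta .
\end{equation}
Eq.~(\ref{dR}) gives the spectral equations
\begin{equation}\label{spec}
d\Psi=-\sum_\gamma\chi_\gamma q_\gamma\Psi,\qquad
d\chi_\beta+\sum_\gamma\chi_\gamma\wedge\theta_{\gamma\beta}=0 .
\end{equation}

\subsection{Derivation of the nonlinear PDEs}

For arbitrary $v,w$, define $\theta$ by (\ref{theta}) and put
\[
E=dv+\theta v,\qquad G=dw+\theta w,\qquad F=d\theta+\theta\wedge\theta .
\]
Direct differentiation gives the identities
\begin{gather}
F_{\alpha\beta}=E_{\alpha\beta}\wedge a_\beta-G_{\alpha\beta}\wedge c_\beta,\qquad
dE+\theta\wedge E=Fv,\label{id}\\
dF=F\wedge\theta-\theta\wedge F.\label{bianchi}
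\end{gather}
The element $L^{(n)}_{\alpha\beta}$ is the coefficient of $dx_n$ in $E_{\alpha\beta}-E_{\alpha\beta}(\partial_{x_1})c_\beta$. By (G1), eqs.~(\ref{nl},\ref{nl2}) state that this form lies in $\la a_\beta-c_\beta,\,a_\alpha-c_\beta\ra$. All $a_\gamma,c_\gamma$ equal $1$ on $\partial_{x_1}$, so system (\ref{nl},\ref{nl2}) is equivalent to
\begin{equation}\label{E}
E_{\alpha\beta}\in\la a_\alpha,a_\beta,c_\beta\ra\quad\mbox{for all }\alpha,\beta .
\end{equation}
Similarly, (\ref{con}) is equivalent to
\begin{equation}\label{con2}
\sum_{\gamma\ne\alpha,\beta}(w_{\alpha\gamma}v_{\gamma\beta}+v_{\alpha\gamma}w_{\gamma\beta})\,c_\gamma\in\la c_\alpha,c_\beta\ra,\qquad\alpha\ne\beta .
\end{equation}

For the fields (\ref{vw}), eqs.~(\ref{spec}) yield
\[
E_{\alpha\beta}=(dq_\alpha)\Psi r_\beta+q_\alpha\Psi\,dr_\beta,\qquad
F_{\alpha\beta}=dq_\alpha\wedge\chi_\beta .
\]
Thus these fields solve (\ref{E}). They also solve the following \emph{reduced system}, in which $\kappa_\alpha=a_\alpha$ for $\alpha\in K$ and $\kappa_\alpha=1$ for $\alpha\in J$:
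\begin{equation}\label{red}
\theta_{\alpha\beta}\in\la dy_\beta\ra,\qquad \kappa_\alpha\wedge F_{\alpha\beta}=0 .
\end{equation}
For $J=\emptyset$ we have $w=0$, and (\ref{red}) is the classical $N$-wave hierarchy
\begin{equation}\label{Nw}
a_\alpha\wedge a_\beta\wedge\Big(dv_{\alpha\beta}+\sum_\gamma v_{\alpha\gamma}v_{\gamma\beta}a_\gamma\Big)=0 .
\end{equation}
For $K=\emptyset$ it is the equation $F=0$, which is solved by the Hopf--Cole substitution $\theta=R^{-1}dR$.

\subsubsection{Gauge transformations}

Let $g$ and $h$ be diagonal matrices with elements $g_\alpha(s_\alpha,t_\alpha)\ne0$ and $h_\alpha(s_\alpha,t_\alpha)$. The transformations
\begin{equation}\label{gauge}
v\mapsto gvg^{-1}+h,\qquad w\mapsto gwg^{-1}+{\rm diag}(\partial_{t_\alpha}\log g_\alpha)
\end{equation}
form a group. They multiply $E_{\alpha\beta}$ by $g_\alpha/g_\beta$ modulo $(a_\alpha,U_\beta)$, and they multiply the left side of (\ref{con2}) by the same factor. Hence they preserve both (\ref{E}) and (\ref{con2}).

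\section{Solutions of system (\ref{nl},\ref{nl2}) with and without constraint (\ref{con})}\label{S3}

\subsection{Volterra kernel and the general solution of the reduced system}

We take as data a matrix $f$ of holomorphic functions, $f_{\alpha\beta}(\lambda,y_\beta)$ for $\alpha\in K$ and $f_{\alpha\beta}(y_\beta)$ for $\alpha\in J$. They are normalized by
\[
f_{\alpha\beta}|_{y_\beta=0}=0,\qquad f_{\alpha\alpha}=0\quad(\alpha\in K).
\]
For a power series $\sum b_kz^k$ we use the norm $\sum|b_k|\epsilon^{|k|}$ with small $\epsilon$. For forms and matrices we sum the norms of the components.

Let $H$ consist of the columns $\psi$ in which $\psi_\alpha$ is a series in $\lambda$ of finite norm for $\alpha\in K$, and a number for $\alpha\in J$. Put $q_\alpha\psi=\psi_\alpha(s_\alpha)$ or $q_\alpha\psi=\psi_\alpha$ respectively, and let $m_\beta$ be the $\beta$th column of $f$. Then (\ref{dR}) is solved by
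\begin{equation}\label{R}
(R\psi)_\alpha=\psi_\alpha+\sum_{\gamma\in K}\int_0^{s_\gamma}\partial_\mu f_{\alpha\gamma}(\lambda,\mu)\,\psi_\gamma(\mu)\,d\mu
+\sum_{\gamma\in J}f_{\alpha\gamma}(\lambda,s_\gamma,t_\gamma)\,\psi_\gamma ,
\end{equation}
where $\lambda$ is absent for $\alpha\in J$. This operator is invertible near $x=0$. We denote the resulting fields by $v[f]$, $w[f]$, $\theta[f]$. With $d_y$ the differential at fixed $\lambda$, we have
\begin{equation}\label{lin}
\theta[f]_{\alpha\beta}=d_yf_{\alpha\beta}\big|_{\lambda=s_\alpha}+q_\alpha(R^{-1}-I)\omega_\beta .
\end{equation}

Now let $\theta$ be any solution of (\ref{red}). We show that it has the form $\theta[f]$. The elements $\theta_{\alpha\alpha}=v_{\alpha\alpha}a_\alpha$ with $\alpha\in K$ drop out of (\ref{red}), so we disregard them until the last step.

\medskip\noindent{\it Step 1: extension to independent variables.}
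Add a variable $x_{D+1}$, and add $dx_{D+1}$ to one of the forms $a_\gamma,c_\gamma$. For each $\alpha,\beta$ choose a constant vector $e=e_{\alpha\beta}$ with $dx_{D+1}(e)=1$ that is annihilated by $a_\alpha,a_\beta,c_\beta$. This is possible by (G2). Extend $\theta_{\alpha\beta}\in\la dy_\beta\ra$ from $x_{D+1}=0$ by solving the Cauchy--Kovalevskaya system
\[
\partial_e\theta_{\alpha\beta}+\sum_\gamma\theta_{\alpha\gamma}(e)\,\theta_{\gamma\beta}=0 .
\]
Its left side is the contraction $\iota_eF_{\alpha\beta}$. Hence $\Phi_{\alpha\beta}=\kappa_\alpha\wedge F_{\alpha\beta}$ satisfies $\iota_e\Phi_{\alpha\beta}=0$, and Cartan's formula gives $\partial_e\Phi_{\alpha\beta}=\iota_e\,d\Phi_{\alpha\beta}$.

By (\ref{bianchi}), $d\Phi$ is a linear homogeneous algebraic expression in $\Phi$. Here we use that $\theta_{\alpha\gamma}\wedge F_{\gamma\beta}$ equals $v_{\alpha\gamma}\Phi_{\gamma\beta}$ for $\gamma\in K$ and $\theta_{\alpha\gamma}\wedge\Phi_{\gamma\beta}$ for $\gamma\in J$. At $x_{D+1}=0$ the form $\Phi_{\alpha\beta}$ vanishes, since both its restriction to this hyperplane and its contraction with $e$ vanish. Uniqueness for the Cauchy problem gives $\Phi=0$, so the extension solves (\ref{red}).

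After $2N$ such extensions all $s_\gamma,t_\gamma$ are independent, and we include them in a linear coordinate system.

\medskip\noindent{\it Step 2: construction of the data.}
To a matrix of forms $\vartheta_{\alpha\beta}\in\la dy_\beta\ra$ we assign data $\Gamma\vartheta$ as follows. Set to zero all coordinates except $y_\beta$ and, if $\alpha\in K$, $s_\alpha=\lambda$. Then integrate $\vartheta_{\alpha\beta}$ along the segment from $0$ to $y_\beta$ at fixed $\lambda$. For $\alpha\in K$ put $(\Gamma\vartheta)_{\alpha\alpha}=0$.

Define the norm $\|f\|$ of the data as the norm of $d_yf$. Inspection of monomials shows that $\|\Gamma\vartheta\|\le\|\vartheta\|$, and that $\|R-I\|\le\epsilon\|f\|$ on columns of series in $(\lambda,x)$. By (\ref{lin}), $\Gamma\theta[f]=f+{\cal N}(f)$. On any ball $\|f\|\le M$, both ${\cal N}$ and its Lipschitz constant are $O(\epsilon)$. Since $\|\Gamma\theta\|$ stays bounded as $\epsilon\to0$, the map $f\mapsto\Gamma\theta-{\cal N}(f)$ is a contraction of such a ball for small $\epsilon$. Its fixed point satisfies $\Gamma\theta[f]=\Gamma\theta$.

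\medskip\noindent{\it Step 3: comparison.}
Suppose that $\theta\ne\theta[f]$, and let $\vartheta$ be the lowest homogeneous part of the difference. Eq.~(\ref{red}) gives $\kappa_\alpha\wedge d\vartheta_{\alpha\beta}=0$. Thus $\vartheta_{\alpha\beta}$ is closed, at fixed $s_\alpha$ if $\alpha\in K$. Since it lies in $\la dy_\beta\ra$, it is the $y_\beta$-differential of a polynomial in $y_\beta$ (and $s_\alpha$, if $\alpha\in K$). Such a form is determined by $\Gamma\vartheta$. But $\Gamma$ respects the grading by degree, so $\Gamma\vartheta=0$, a contradiction. Therefore $\theta=\theta[f]$, and we may restrict this equality to the original $D$ variables.

The data are unique. Indeed, $R-I$ raises the order of vanishing in $(\lambda,x)$. By (\ref{lin}), the lowest terms of $\theta[f]-\theta[f']$ are then those of $d_y(f-f')$ at $\lambda=s_\alpha$. They do not vanish for $f\ne f'$, because $s_\alpha,s_\beta,t_\beta$ are independent for $\alpha\ne\beta$.

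Finally, suppose that $(v,w)$ also solves (\ref{E}). For $\alpha\in K$, the diagonal equation in (\ref{E}) gives $d(v_{\alpha\alpha}-v[f]_{\alpha\alpha})\in U_\alpha$. We have proved the following.

\begin{proposition}\label{P1}
For every $D\ge5$, every $J$ and all data $f$, the fields $v[f],w[f]$ solve (\ref{nl},\ref{nl2}) and (\ref{red}). Every solution of (\ref{nl},\ref{nl2}) and (\ref{red}) has the form $v=v[f]+h$, $w=w[f]$ with unique $f$ and $h$, where $h$ is as in (\ref{gauge}) and $h_\alpha=0$ for $\alpha\in J$. The data include $|K|\,|J|$ arbitrary functions of three variables.
\end{proposition}

\subsection{Compatibility conditions}

It remains to show that a generic solution of (\ref{E}) is gauge equivalent to a solution of a reduced system. For a solution of (\ref{E}) we write
\[
E_{\alpha\beta}=Q_{\alpha\beta}a_\alpha+P_{\alpha\beta}a_\beta+S_{\alpha\beta}c_\beta,\qquad Q_{\alpha\alpha}=0,\qquad
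\eta_{\alpha\gamma}=G_{\alpha\gamma}+S_{\alpha\gamma}a_\gamma .
\]
The first identity in (\ref{id}) gives
\begin{equation}\label{Feta}
F_{\alpha\gamma}\equiv-\eta_{\alpha\gamma}\wedge c_\gamma\md a_\alpha .
\end{equation}
Modulo $(a_\alpha,U_\beta)$ we have $dE_{\alpha\beta}\equiv0$ and $\theta_{\alpha\gamma}\wedge E_{\gamma\beta}\equiv w_{\alpha\gamma}Q_{\gamma\beta}\,a_\gamma\wedge c_\gamma$. The second identity in (\ref{id}) therefore becomes
\begin{equation}\label{comp}
\sum_{\gamma\ne\beta}\big(v_{\gamma\beta}\,\eta_{\alpha\gamma}+w_{\alpha\gamma}Q_{\gamma\beta}\,a_\gamma\big)\wedge c_\gamma\equiv0\md(a_\alpha,U_\beta).
\end{equation}
At each point this is a linear homogeneous system for the numbers $Q_{\gamma\beta}$ and the forms $\eta_{\alpha\gamma}$ taken modulo $(a_\alpha,c_\gamma)$. Only non-diagonal elements of $v$ and $w$ enter its coefficients.

We shall repeatedly use the following fact. If a matrix depends polynomially on parameters and has a certain rank at one point, then its rank is at least as large outside the zeros of a nonzero polynomial. We call the remaining points \emph{generic}. Finitely many such conditions can be imposed at once.

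\subsection{The system with constraint (\ref{con})}

\subsubsection{Non-diagonal elements of $w$}

For generic $v$ and $N\ge3$, the linear system (\ref{con2}) forces $w$ to be diagonal. We prove this by induction on $N$.

For $N=3$, let all non-diagonal elements of $v$ be nonzero and put $\xi_{\alpha\beta}=w_{\alpha\beta}/v_{\alpha\beta}$. Then $\xi_{\alpha\gamma}=-\xi_{\gamma\beta}$ for distinct $\alpha,\beta,\gamma$. Applying this three times gives $\xi_{\alpha\gamma}=-\xi_{\alpha\gamma}$, so $\xi_{\alpha\gamma}=0$.

For $N>3$, take $v$ with zero last row and column and with a generic remaining block. By induction, the equations with $\alpha,\beta<N$ annihilate the non-diagonal elements of the corresponding block of $w$. The equations with $\beta=N$ read
\[
\sum_{\gamma\ne\alpha,N}v_{\alpha\gamma}w_{\gamma N}\,c_\gamma\in\la c_\alpha,c_N\ra .
\]
They imply $w_{\gamma N}=0$ for all $\gamma<N$ when the block is a cyclic permutation matrix, and hence when it is generic. The equations with $\alpha=N$ give $w_{N\gamma}=0$ in the same way. This completes the induction.

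Thus $w={\rm diag}(w_\alpha)$. Then $\eta_{\alpha\alpha}\equiv dw_\alpha$ modulo $U_\alpha$, and for $\gamma\ne\alpha$ we have $\eta_{\alpha\gamma}=T_{\alpha\gamma}a_\gamma$ with $T_{\alpha\gamma}=S_{\alpha\gamma}+v_{\alpha\gamma}w_\gamma$. System (\ref{comp}) takes the form
\begin{equation}\label{comp2}
v_{\alpha\beta}\,dw_\alpha\wedge c_\alpha+\sum_{\gamma\ne\alpha,\beta}v_{\gamma\beta}T_{\alpha\gamma}\,a_\gamma\wedge c_\gamma\equiv0\md(a_\alpha,U_\beta).
\end{equation}

\subsubsection{The case $N\ge4$}

For generic $v$, system (\ref{comp2}) implies $T=0$ and $dw_\alpha\in U_\alpha$. To see this, relabel the indices so that $\alpha=N$. Take the matrix $v$ whose only nonzero elements equal $1$ and are
\[
v_{1N},\ v_{2N},\ v_{3N};\qquad v_{\beta+3,\beta}\ \ (1\le\beta\le N-4);\qquad v_{N\beta}\ \ (N-3\le\beta\le N-1).
\]
The three forms $a_\gamma\wedge c_\gamma$, $\gamma=1,2,3$, are independent modulo $U_N$. They are pairwise non-proportional by (G2), and a linear relation among three such decomposable forms would give their planes a common line, contrary to (G3). So the equation with $\beta=N$ gives $T_{N1}=T_{N2}=T_{N3}=0$. The equations with $\beta\le N-4$ give $T_{N,\beta+3}=0$ by (G2). The remaining three equations give $dw_N\in U_N+U_\beta$ for three values of $\beta$, so $dw_N\in U_N$ by (G3).

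Hence $w_\alpha=w_\alpha(s_\alpha,t_\alpha)$, and a transformation (\ref{gauge}) with $g(0)=I$, $h=0$ makes $w=0$. It does not change $v(0)$, so $T=0$ for the new solution as well. By (\ref{Feta}), this solution satisfies (\ref{red}) with $J=\emptyset$, and Proposition~\ref{P1} applies.

\subsubsection{The case $N=3$}

Let all non-diagonal elements of $v$ be nonzero. Eq.~(\ref{comp2}) with $\beta=\alpha$ and (G2) give $T=0$. Thus $a_\alpha\wedge F_{\alpha\beta}=0$ for $\alpha\ne\beta$, while $F_{\alpha\alpha}\equiv-dw_\alpha\wedge c_\alpha$ modulo $a_\alpha$. Multiplying the $(\alpha,\beta)$ element of (\ref{bianchi}) by $a_\alpha$, we obtain
\begin{equation}\label{three}
a_\alpha\wedge a_\beta\wedge(dw_\alpha\wedge c_\alpha-dw_\beta\wedge c_\beta)=0 .
\end{equation}
Hence $dw_\alpha\in U_\alpha+U_\beta$ for both $\beta\ne\alpha$. If the six forms $a_\gamma,c_\gamma$ are independent, then $dw_\alpha\in U_\alpha$, and we conclude as above.

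Otherwise there is one relation $dz_1+dz_2+dz_3=0$, where each $z_\alpha$ is a linear combination of $s_\alpha,t_\alpha$. Both of its coefficients are nonzero by (G2). In this case $dw_\alpha\in U_\alpha+\la dz_1,dz_2\ra$, so that
\[
a_\alpha\wedge dw_\alpha\wedge c_\alpha=\varphi_\alpha\,a_\alpha\wedge dz_1\wedge dz_2 .
\]
By (\ref{three}), all $\varphi_\alpha$ equal one function $\varphi$. The left side is closed for each $\alpha$, so $\varphi=\varphi(z_1,z_2)$. Write $\varphi\,dz_1\wedge dz_2=d\sigma$ with a 1-form $\sigma$ in $z_1,z_2$. The Poincar\'e lemma at fixed $s_\alpha$ gives functions $g_\alpha(x)$ such that
\begin{equation}\label{g3}
w_\alpha c_\alpha\equiv\sigma+d\log g_\alpha\md a_\alpha .
\end{equation}
For $\alpha\ne\beta$, the equality $T=0$ now reads
\[
dv_{\alpha\beta}+\sum_\gamma v_{\alpha\gamma}v_{\gamma\beta}a_\gamma\equiv
v_{\alpha\beta}(w_\alpha c_\alpha-w_\beta c_\beta)\equiv v_{\alpha\beta}\,d\log(g_\alpha/g_\beta)\md(a_\alpha,a_\beta).
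\]
Thus $g^{-1}vg$ solves (\ref{Nw}). With $w=0$ it also solves the diagonal equations in (\ref{E}), which involve only $v_{\alpha\alpha}$ and the products $v_{\alpha\gamma}v_{\gamma\alpha}$. So Proposition~\ref{P1} applies.

Conversely, for any $\sigma$ in $z_1,z_2$, eq.~(\ref{g3}) is solved for $g_\alpha$ and $w_\alpha$ by a quadrature along $z_\alpha={\rm const}$. Reversing the last computation then gives a solution of (\ref{E}). Since a diagonal $w$ always satisfies (\ref{con2}), we arrive at the following result.

\begin{theorem}\label{T1}
Let $D\ge5$, $N\ge3$, and let (G1--G3) hold. There is a nonzero polynomial $\Delta$ in the non-diagonal elements of $v$ such that every holomorphic solution of (\ref{nl}--\ref{con}) with $\Delta(v(0))\ne0$ has the form
\begin{equation}\label{gen}
v=g\,v[f]\,g^{-1}+h,\qquad w={\rm diag}(\partial_{t_\alpha}\log g_\alpha).
\end{equation}
Here $v[f]$ is obtained from (\ref{R}) with $J=\emptyset$, and $g,h$ are as in (\ref{gauge}). If $N=3$ and the six forms $a_\gamma,c_\gamma$ are dependent, then $g$ and $w$ are instead given by (\ref{g3}). Conversely, all these fields solve (\ref{nl}--\ref{con}).
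\end{theorem}

Some genericity condition is necessary. Let the only nonzero elements of $v$ and $w$ be $v_{12}=e^{u}$ and $w_{11}=\partial_{t_1}u$, where $u(s_1,t_1,s_2,t_2)$ is arbitrary. These fields solve (\ref{E}) and (\ref{con2}), but in general they are not of the form (\ref{gen}).

\subsection{The system without constraint (\ref{con})}

Let $N\ge4$ and $D\ge8$, and assume that any eight of the forms $a_\gamma,c_\gamma$ are independent. For a solution of (\ref{E}), let $J$ be the set of those $\gamma$ for which $w_{\alpha\gamma}\not\equiv0$ for some $\alpha\ne\gamma$. Let $K$ be its complement. Then $Q_{\gamma\beta}$ enters (\ref{comp}) only for $\gamma\in J$, and (\ref{comp}) has the solutions
\begin{equation}\label{ker}
\eta_{\alpha\gamma}\equiv-\rho_\gamma w_{\alpha\gamma}a_\gamma\md(a_\alpha,c_\gamma),\qquad
Q_{\gamma\beta}=\rho_\gamma v_{\gamma\beta}\quad(\gamma\in J,\ \beta\ne\gamma),
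\end{equation}
where $\rho_\gamma$ is arbitrary for $\gamma\in J$ and $\rho_\gamma=0$ for $\gamma\in K$. We first show that generically there are no others.

\subsubsection{Solution of the compatibility conditions}

Let $N\ge5$. Generic matrices $v$ have the following two properties for all $\alpha\ne\delta$.
\begin{itemize}
\item[(A)] Let $Z=\la a_\alpha,c_\delta\ra$. If
\[
\sum_{\gamma\ne\delta,\beta}v_{\gamma\beta}\,\eta_\gamma\wedge c_\gamma\equiv0\md(Z,U_\beta)\quad\mbox{for all }\beta\ne\delta,
\]
then $\eta_\gamma\in Z+\la c_\gamma\ra$ for all $\gamma\ne\delta$.
\item[(B)] Let $Z=\la a_\delta\ra$ or $Z=\la a_\alpha\ra+U_\delta$. If a 1-form $\phi$ and numbers $\mu_\gamma$ satisfy
\[
v_{\delta\beta}\,\phi+\sum_{\gamma\ne\delta,\beta}\mu_\gamma v_{\gamma\beta}\,c_\gamma\in Z+U_\beta\quad\mbox{for all }\beta\ne\delta,
\]
then all $\mu_\gamma=0$ and $\phi\in Z$.
\end{itemize}
It suffices to give one matrix for each property. Identify the indices other than $\delta$ with the residues modulo $N-1\ge4$. Elements of $v$ that are not mentioned are zero.

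For (A), take $v_{\beta-1,\beta}=1$ and $v_{\beta-3,\beta}=\varepsilon$. If $\varepsilon\ne0$, multiplying the $\beta$th equation by $c_{\beta-1}$ and putting $\gamma=\beta-3$ gives
\[
\eta_\gamma\in Z+\la c_\gamma,c_{\gamma+2}\ra+U_{\gamma+3}.
\]
Adjoin these conditions to the system. At $\varepsilon=0$ the enlarged system also gives $\eta_\gamma\in Z+\la c_\gamma\ra+U_{\gamma+1}$. The two spaces together involve at most eight forms, so their intersection is $Z+\la c_\gamma\ra$. Thus the enlarged system has only trivial solutions at $\varepsilon=0$, and hence for small $\varepsilon\ne0$.

For (B), take $v_{\delta\beta}=v_{\beta+1,\beta}=1$, so that $\phi+\mu_{\beta+1}c_{\beta+1}\in Z+U_\beta$. Subtracting two consecutive conditions gives $\mu_{\beta+2}c_{\beta+2}\in Z+U_\beta+U_{\beta+1}$. At most eight forms occur here, so all $\mu_\gamma=0$. Then $\phi\in(Z+U_\beta)\cap(Z+U_{\beta+1})=Z$.

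Now take a matrix $v$ with properties (A) and (B) and with nonzero non-diagonal elements. Let the only nonzero elements of $w$ be $w_{\delta+1,\delta}=1$ for $\delta\in J$, with indices modulo $N$. Fix $\alpha$ and put $\delta=\alpha-1$. Reducing (\ref{comp}) modulo $c_\delta$ and using (A), we find $\eta_{\alpha\gamma}\equiv-\mu_\gamma c_\delta$ modulo $(a_\alpha,c_\gamma)$ for $\gamma\ne\delta$. For $\beta\ne\delta$, eq.~(\ref{comp}) then becomes
\[
v_{\delta\beta}\,\eta_{\alpha\delta}+\sum_{\gamma\ne\delta,\beta}\mu_\gamma v_{\gamma\beta}\,c_\gamma+w_{\alpha\delta}Q_{\delta\beta}\,a_\delta\in\la a_\alpha,c_\delta\ra+U_\beta .
\]
By (B), all $\mu_\gamma=0$ and $\eta_{\alpha\delta}\equiv-\rho\,a_\delta$ modulo $(a_\alpha,c_\delta)$ for some $\rho$. Consequently $w_{\alpha\delta}Q_{\delta\beta}=\rho\,v_{\delta\beta}$, which is (\ref{ker}). So the kernel of (\ref{comp}) has dimension $|J|$ at this point. It therefore equals (\ref{ker}) for generic $v$ and generic columns $w_{\cdot\gamma}$, $\gamma\in J$.

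If all $2N$ forms are independent, as they are for $N=4$, an explicit condition suffices:
\begin{equation}\label{rank}
\mbox{the rows $(v_{\gamma\beta})_{\beta\ne\gamma,\delta}$ and $(v_{\delta\beta})_{\beta\ne\gamma,\delta}$ are independent for all $\gamma\ne\delta$.}
\end{equation}
Complete the forms to a basis, and denote coefficients in this basis by square brackets. For $\beta\ne\gamma,\delta$, the coefficient of $c_\delta\wedge c_\gamma$ in (\ref{comp}) gives $v_{\gamma\beta}\eta_{\alpha\gamma}[c_\delta]=v_{\delta\beta}\eta_{\alpha\delta}[c_\gamma]$. Both brackets vanish by (\ref{rank}). The coefficient of $a_\delta\wedge c_\gamma$ with $\delta\ne\alpha,\gamma$ gives $v_{\gamma\beta}\eta_{\alpha\gamma}[a_\delta]=0$, so $\eta_{\alpha\gamma}[a_\delta]=0$. The coefficients along the added basis forms vanish in the same way. For $\gamma\ne\alpha$, the coefficient of $a_\gamma\wedge c_\gamma$ gives
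\[
v_{\gamma\beta}\,\eta_{\alpha\gamma}[a_\gamma]+w_{\alpha\gamma}Q_{\gamma\beta}=0\qquad(\beta\ne\gamma).
\]
This yields (\ref{ker}), first where the non-diagonal parts of the columns in $J$ are nonzero, and then everywhere by continuity. Property (B) with $Z=\la a_\delta\ra$ also follows from (\ref{rank}). The coefficient of $c_\gamma$ gives $\mu_\gamma=\phi[c_\gamma]=0$ for $\gamma\ne\delta$, and the other coefficients give $\phi\in Z$.

\subsubsection{Passage to the reduced system}

Consider a solution that is generic at $x=0$. Then (\ref{ker}) holds near $0$, and $\rho_\gamma=Q_{\gamma\beta}/v_{\gamma\beta}$ is holomorphic for $\gamma\in J$. For $\gamma\in K$, eq.~(\ref{ker}) with $\alpha=\gamma$ gives $dw_{\gamma\gamma}\in U_\gamma$. We remove these elements $w_{\gamma\gamma}$ by a transformation (\ref{gauge}) with $g(0)=I$. This changes neither $J$ nor the non-diagonal elements at $0$, so (\ref{ker}) also holds for the new solution. Now $\theta_{\alpha\beta}\in\la dy_\beta\ra$.

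Put $\tilde v=v-{\rm diag}(\rho_\gamma)$, keep $w$ unchanged, and mark the corresponding forms with a tilde. By (\ref{Feta}) and (\ref{ker}),
\begin{equation}\label{tF}
\tilde F_{\alpha\gamma}\equiv F_{\alpha\gamma}-\rho_\gamma\,\theta_{\alpha\gamma}\wedge a_\gamma\equiv0\md a_\alpha .
\end{equation}
For $\gamma\ne\beta$ we have $\tilde E_{\gamma\beta}\equiv(Q_{\gamma\beta}-\rho_\gamma v_{\gamma\beta})a_\gamma$ modulo $U_\beta$. In particular, $\tilde E_{\gamma\beta}\in U_\beta$ if $\gamma\in J$.

Fix $\delta\in J$. For $\gamma\ne\delta$, the form $\tilde F_{\delta\gamma}$ is divisible by $c_\gamma$ by (\ref{id}), and by $a_\delta$ by (\ref{tF}). Thus
\[
\tilde F_{\delta\gamma}=\mu_\gamma\,a_\delta\wedge c_\gamma\quad(\gamma\ne\delta),\qquad \tilde F_{\delta\delta}=a_\delta\wedge\phi .
\]
For $\beta\ne\delta$, every term of $d\tilde E_{\delta\beta}+\sum_\gamma\tilde\theta_{\delta\gamma}\wedge\tilde E_{\gamma\beta}$ vanishes modulo $U_\beta$. For $\gamma\in K$ this holds because $\tilde\theta_{\delta\gamma}\in\la a_\gamma\ra$. By (\ref{id}), $(\tilde F\tilde v)_{\delta\beta}\equiv0$ modulo $U_\beta$. This is the hypothesis of (B) with $Z=\la a_\delta\ra$, so the whole $\delta$th row of $\tilde F$ vanishes.

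Finally, $\tilde F_{\delta\delta}\wedge c_\delta=0$ means that $\tilde E_{\delta\delta}\in U_\delta$. Since $\tilde E_{\delta\delta}\equiv-d\rho_\delta$ modulo $U_\delta$, we get $\rho_\delta=\rho_\delta(s_\delta,t_\delta)$. So $v\mapsto\tilde v$ is a transformation (\ref{gauge}), and $(\tilde v,w)$ solves both (\ref{E}) and (\ref{red}). Proposition~\ref{P1} now gives the following result.

\begin{theorem}\label{T2}
Let $N\ge4$, $D\ge8$, let (G1) hold, and let any eight of the forms $a_\gamma,c_\gamma$ be independent. For each $J\subset\{1,\dots,N\}$ there is a nonzero polynomial $\Delta_J$ in the non-diagonal elements of $v$ and of the columns $w_{\cdot\gamma}$, $\gamma\in J$, with the following property. Consider a holomorphic solution of (\ref{nl},\ref{nl2}) for which $J$ is the set of columns of $w$ whose non-diagonal part is not identically zero. If $\Delta_J\ne0$ at $x=0$, then this solution is a gauge transform (\ref{gauge}) of a solution $v[f],w[f]$ obtained from (\ref{R}) with the same $J$. If all $2N$ forms are independent, the condition $\Delta_J\ne0$ may be replaced by (\ref{rank}).
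\end{theorem}

Each of the $2^N$ families contains generic solutions, since $\theta[f](0)=d_yf(0)$ by (\ref{lin}).

\subsection{Degenerate kernels and explicit expressions for the fields}\label{S35}

Let the constants and variables be real, and take $H=\mathbb R^M$. For $\gamma\in K$ choose any smooth row $q_\gamma(s)$ and put $r_\gamma=s\,q_\gamma^T$. For $\gamma\in J$ choose a constant row $q_\gamma$ and put $m_\gamma=\nu_\gamma(s_\gamma,t_\gamma)q_\gamma^T$, with any smooth $\nu_\gamma\ge0$. Then (\ref{dR}) is solved by
\[
R=I+\sum_{\gamma\in K}\int_0^{s_\gamma}s\,q_\gamma^T(s)q_\gamma(s)\,ds+\sum_{\gamma\in J}\nu_\gamma\,q_\gamma^Tq_\gamma\ \ge\ I .
\]
Hence the solution (\ref{vw}) is smooth on all of $\mathbb R^D$.

For example, let $M=1$. Take $q_\gamma=2s_\gamma$ for $\gamma\in K$, and $q_\gamma=1$, $\nu_\gamma=s_\gamma^2+t_\gamma^2$ for $\gamma\in J$. Then
\begin{gather*}
R=1+\sum_{\gamma\in K}s_\gamma^4+\sum_{\gamma\in J}(s_\gamma^2+t_\gamma^2),\\
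v_{\alpha\beta}=\frac{2q_\alpha s_\beta^2}{R},\quad w_{\alpha\beta}=0\quad(\beta\in K);\qquad
v_{\alpha\beta}=\frac{2q_\alpha s_\beta}{R},\quad w_{\alpha\beta}=-\frac{2q_\alpha t_\beta}{R}\quad(\beta\in J).
\end{gather*}
All elements are bounded by $4R^{-1/4}$. For $D=5$ and $|K|+2|J|\ge5$, condition (G2) implies that $R\to\infty$ as $|x|\to\infty$. This is a nonsingular rational solution of (\ref{nl},\ref{nl2}), with no vanishing element of $v$, that decays in every direction of the five-dimensional space. For $J=\emptyset$ it also satisfies (\ref{con}).

\section{Conclusion}\label{S4}

The five-dimensional system (\ref{nl},\ref{nl2}) with constraint (\ref{con}), and its hierarchy in any higher dimension, are completely integrable by dressing. All generic analytic solutions are given by (\ref{gen}), or by its variant (\ref{g3}) for $N=3$. They depend on the $N(N-1)$ functions $f_{\alpha\beta}$ of two variables and on gauge functions of two variables. In particular, the generic solution does not contain the functions of four variables that a counting criterion of integrability would require in five dimensions.

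Dropping the constraint enlarges the solution space. In every dimension $D\ge5$, the operator (\ref{R}) gives $2^N$ families of solutions with up to $\lfloor N^2/4\rfloor$ arbitrary functions of three variables. These families range from the $N$-wave hierarchy to the Hopf--Cole case. For $D\ge8$ and $N\ge4$ they exhaust the generic solutions, so three is the largest possible number of variables there.

The completeness statements are local and concern holomorphic solutions. Without the constraint, we have not proved completeness for $5\le D\le7$ or for $N=3$. Also, \cite{Z15} singles out a square five-dimensional subsystem by omitting (\ref{nl2}) with $n=5$. All our solutions satisfy that subsystem, but the proof of Theorem~\ref{T1} uses the omitted equation, which belongs to the hierarchy derived in \cite{Z15}.

\end{document}
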